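\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\spc}{\mathrm{spin}^c}
\newcommand{\PSC}{\mathrm{PSC}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}

\title[Positive scalar curvature and a Borsuk--Ulam argument]{Positive scalar curvature and a Borsuk--Ulam argument for the Seiberg--Witten equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Konno's theorem on the homotopy groups of the space of positive scalar curvature metrics on connected sums of copies of $\CP^2$ and $-\CP^2$, in a slightly larger range.
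The proof uses neither a gluing theorem nor the value of any Seiberg--Witten invariant.
It consists of a Borsuk--Ulam type lemma and an energy estimate for solutions invariant under an involution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ruberman~\cite{Ru} discovered that the space $\PSC(X)$ of positive scalar curvature (PSC) metrics on a closed $4$-manifold $X$, with its $C^\infty$-topology, can be disconnected.
His examples include $2k\CP^2 \# l(-\CP^2)$ with $k \geq 2$ and $l$ large.
Xu~\cite{Xu} treated some manifolds with odd $b^+$, and Konno~\cite{Ko} extended Ruberman's method from paths to $n$-parameter families.
These arguments write $X$ as a connected sum and use gluing to reduce an invariant of families to known invariants of the summands.
One may ask whether the gluing analysis is needed.

In this paper we show that Konno's theorem can be proved without it.

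\begin{theo}
\label{main}
For integers $k \geq 2$, $n \geq 1$ and $l \geq 10k+n$, put
\[
X = (2k+n-1)\CP^2 \# l(-\CP^2).
\]
Then $\pi_i(\PSC(X)) \neq 0$ for some $i \in \{0, \ldots, n-1\}$.
\end{theo}

Theorem~1.1 of \cite{Ko} is this statement for $l \geq 10k+2n-1$, and so is contained in Theorem~\ref{main}.
For example, when $k=n=2$ we find that the space of PSC metrics on $5\CP^2 \# l(-\CP^2)$ is disconnected or has non-trivial fundamental group for all $l \geq 22$.

Let us outline the proof.
We equip $X$ with an involution $\iota$ which acts as $-1$ on a torus of self-intersection zero and fixes exactly a line in $H^+(X)$.
The two halves of this line give two chambers of invariant perturbations of the Seiberg--Witten equations.
There are also two kinds of invariant solutions, according as the spinor is even or odd under a lift of $\iota$.
We use two tools.
The first is a Borsuk--Ulam type lemma.
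It shows that, if even solutions are absent in one chamber and odd solutions are absent in the other, then there is no equivariant map $S^n \to \PSC(X)$, so that $\PSC(X)$ is not $(n-1)$-connected.
The second is an energy estimate on a long flat neck around the torus, which proves these two absences.
The manifold outside the neck affects only the constants in the estimate.
This is why connected sums require no analysis, and we never have to construct a solution.

The closest earlier work is that of Baraglia--Konno~\cite{BK} and Baraglia~\cite{Ba}.
In \cite{BK}, involutions on connected sums are shown to have no invariant PSC metric by means of an equivariant invariant, which is computed by a gluing formula.
Our topological lemma is a direct version of a special case of the localization and wall-crossing formulas of \cite{Ba}; see also Fang~\cite{Fa}.
Finite-dimensional approximation of the equations is due to Furuta~\cite{Fu} and Bauer--Furuta~\cite{BF}.
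Playing a neck-stretching estimate against wall-crossing goes back to Kronheimer--Mrowka~\cite{KM}, and perturbations by closed forms along a $3$-torus were used by Taubes~\cite{Ta}.
The point which we have not found in the literature is that even and odd solutions vanish in opposite chambers (Theorem~\ref{vanishing}), and that this can replace gluing.
Remark~\ref{comparison} compares the proofs in more detail.

\section{An obstruction to equivariant families of PSC metrics}

In this section we state a criterion for the non-existence of an equivariant map $S^n \to \PSC(X)$, and derive it from a lemma on maps between finite-dimensional spheres.

\subsection{Statement of the obstruction}
\label{setting}

Let $X$ be a closed connected oriented $4$-manifold with $b_1(X)=0$, let $\iota$ be an orientation preserving involution of $X$, and let $g$ be an invariant metric.
Write $H^+ \subset H^2(X;\R)$ for the space of $g$-harmonic self-dual forms.
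Suppose we are given a $\spc$ structure, with spinor bundles $S^\pm$ and Clifford multiplication $\rho$, and a lift $\tau$ of $\iota$ to it with $\tau^2=1$.
If $\tau$ acts on a vector space, subscripts $\pm$ denote its $\pm1$-eigenspaces.

Fix a $\tau$-invariant $\spc$ connection $\nabla$, and write the curvature of $\det S^+$ as $2i\kappa$.
The Dirac operator $D : \Gamma(S^+) \to \Gamma(S^-)$ commutes with $\tau$.
Let $d_\pm$ be the complex index of $D : \Gamma(S^+)_\pm \to \Gamma(S^-)_\pm$.
For a real $1$-form $a$, put $\nabla_a = \nabla + ia$ and $D_a = D + i\rho(a)$.
For $\phi \in \Gamma(S^+)$, define a real self-dual form $q(\phi)$ by requiring
$\langle q(\phi), \xi \rangle = \langle i\rho(\xi)\phi, \phi \rangle$ for all real $2$-forms $\xi$.
Then $|q(\phi)| = \sqrt2\,|\phi|^2$.
For a real $2$-form $\mu$, we write the Seiberg--Witten equations as
\begin{equation}
\label{SW}
D_a\phi = 0, \qquad d^+a = q(\phi) + \mu^+.
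\end{equation}
The unperturbed equations are those with $\mu=-\kappa$.

We need two basic facts about \eqref{SW}; see \cite{KM, Mor}.
One is the Weitzenb\"ock formula
\begin{equation}
\label{Weitz}
\|D_a\phi\|_{L^2}^2 = \|\nabla_a\phi\|_{L^2}^2 + \int_X \Bigl( \frac{\scal}{4}|\phi|^2 + \langle \kappa + da, q(\phi) \rangle \Bigr).
\end{equation}
The other is the a priori bound: as the metric and $\mu$ range over a compact set of smooth data, the solutions with $d^*a=0$ are smooth and uniformly bounded in each Sobolev norm.

\begin{prop}
\label{obstruction}
Let $k \geq 2$ and $n \geq 1$, and assume the following.
\begin{enumerate}
\item[(a)] $d_+=1$ and $d_-=k-1$.
\item[(b)] $\dim H^+ = 2k+n-1$, and the $\iota$-invariant part of $H^+$ is a line.
\item[(c)] There is an invariant $2$-form $\omega$ such that, for each $s=\pm1$, the equations \eqref{SW} with $\mu=s\omega$ have no solution with $\iota^*a=a$ and $\tau\phi=s\phi$.
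\end{enumerate}
Then there is no continuous map $S^n \to \PSC(X)$, $z \mapsto g_z$, with $g_{-z}=\iota^*g_z$.
\end{prop}

\subsection{A Borsuk--Ulam type lemma}

Put $G = S^1 \times \Z/2$, where $\Z/2$ is generated by $\tau$.
We let $G$ act on $S^n$ through the antipodal action of $\Z/2$.
Let $V$ and $W$ be finite-dimensional unitary representations of $G$ on which $S^1$ acts by scalars, with
\[
\dim_\C V_+ - \dim_\C W_+ = 1, \qquad \dim_\C V_- - \dim_\C W_- = k-1.
\]
Let $\R h \oplus H'$ be a real representation of $\Z/2$ in which $h \neq 0$ is fixed, $\tau=-1$ on $H'$, and $\dim H' = 2k+n-2$.
Put $Y = (W \oplus \R h \oplus H') \setminus \{0\}$, and write $S(V)$ for a sphere about the origin of $V$.

\begin{lem}
\label{BU}
No $G$-map $f : S(V) \to Y$ has both of the following properties.
\begin{enumerate}
\item For each sign, $f|_{S(V_\pm)}$ is $G$-homotopic to the constant map $\pm h$.
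\item The map $S^n \times S(V) \to Y$, $(z,\phi) \mapsto f(\phi)$, is $G$-homotopic to the constant map $-h$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Borel cohomology with coefficients in $\mathbb{F}_2$.
The ring of a point is $\Lambda = \mathbb{F}_2[x,u]$, where $u$ is the Euler class of the sign representation and $x$ is that of the scalar representation $\C$ with $\tau=1$.
The scalar representation with $\tau=-1$ has Euler class $y = x+u^2$.
Put $v_\pm = \dim_\C V_\pm$.
Since $x,y,u$ are pairwise coprime, the Gysin sequence gives
\begin{gather*}
H^*_G(S(V_+)) = \Lambda/(x^{v_+}), \qquad H^*_G(S(V_-)) = \Lambda/(y^{v_-}), \\
H^*_G(S(V)) = \Lambda/(x^{v_+}y^{v_-}), \qquad H^*_G(S^n \times S(V)) = \Lambda/(u^{n+1}, x^{v_+}y^{v_-}).
\end{gather*}
The Euler class of $W \oplus H'$ is
\[
e = x^{v_+-1}\, y^{v_--k+1}\, u^{2k+n-2}.
\]
Cover $Y$ by the two open sets $Y_\pm$ obtained by deleting the ray through $\mp h$.
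On $Y_+ \cap Y_-$ the $W \oplus H'$-component is nowhere zero, so $e$ restricts to zero there.
By the Mayer--Vietoris sequence, some $\theta \in H^*_G(Y)$ restricts to $e$ on $Y_+$ and to $0$ on $Y_-$.
In particular $\theta|_{h}=e$ and $\theta|_{-h}=0$.

Suppose that $f$ exists, and represent $f^*\theta$ by $P \in \Lambda$.
By (1),
\[
P \equiv e \pmod{x^{v_+}}, \qquad P \equiv 0 \pmod{y^{v_-}}.
\]
These congruences determine $P$ modulo $x^{v_+}y^{v_-}$.
The polynomial $u^n x^{v_+-1}y^{v_-}$ satisfies both, because $y^{k-1} \equiv u^{2k-2} \pmod x$.
It therefore represents $f^*\theta$, and (2) gives
\[
u^n x^{v_+-1}y^{v_-} = u^{n+1}Q + x^{v_+}y^{v_-}Q'
\]
for some $Q,Q' \in \Lambda$.
Here $u^n$ must divide $Q'$.
Dividing by $u^n$ and setting $u=0$, we find that $x^{v_++v_-}$ divides $x^{v_++v_--1}$, which is absurd.
\end{proof}

\subsection{Proof of the obstruction}

\begin{proof}[Proof of Proposition~\ref{obstruction}]
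Suppose that $z \mapsto g_z$ exists.
We shall construct a map forbidden by Lemma~\ref{BU}.
Extend the family to the ball $B^{n+1}$ by $g_{tz} = (1-t)g + tg_z$ for $z \in S^n$ and $t \in [0,1]$.
To $p=(z,s)$ in $K = B^{n+1} \times [-1,1]$ we associate the metric $g_z$ and the perturbation $\mu_p = s\omega - |z|\kappa$.
We use the same bundles $S^\pm$ and the same connection on $\det S^+$ for all these metrics, by means of the positive symmetric isometry $(TX,g_z) \to (TX,g)$.
Let $D^z$ be the resulting Dirac operator, and let $\tau$ act on $K$ by $(z,s) \mapsto (-z,s)$.

We first eliminate $a$ from the equations.
Put $\calV = L^2_3(S^+)$ and $\calW = L^2_2(S^-)$, with the invariant norms defined by $g$ and $\nabla$.
For $p \in K$ and $\phi \in \calV$, Hodge theory for $g_z$ gives a unique decomposition
\[
q(\phi) + \mu_p^+ = d^+a + \eta, \qquad d^*a=0, \quad \eta \text{ harmonic and self-dual},
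\]
since $b_1(X)=0$.
Put $c_p(\phi) = i\rho(a)\phi$, and let $h_p(\phi)$ be the projection of $[\eta]$ to $H^+$ which is orthogonal for the intersection form.
The orthogonal complement of $H^+$ is negative definite, so $h_p(\phi)=0$ only if $\eta=0$.
Thus the zeros of the continuous $G$-map
\[
F : K \times \calV \to \calW \oplus H^+, \qquad F_p(\phi) = \bigl(D^z\phi + c_p(\phi),\ h_p(\phi)\bigr)
\]
correspond to the solutions of \eqref{SW} with $d^*a=0$.
By the a priori bound, there is $R>0$ such that all zeros have $\|\phi\|<R$.
As $L^2_3$ is closed under multiplication, $c$ is bounded in $L^2_3$ on $\{\|\phi\| \leq R\}$.
The image of this set under $c$ is therefore precompact in $\calW$.

Let $Z$ be the closed set of pairs $(p,\phi)$ with $\|\phi\| \leq R$ which satisfy one of
\begin{enumerate}
\item[(i)] $\|\phi\|=R$,
\item[(ii)] $p=(0,s)$ with $s=\pm1$, and $\tau\phi=s\phi$,
\item[(iii)] $p=(z,0)$ with $z \in S^n$.
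\end{enumerate}
We claim that $F$ has no zero in $Z$.
Case (i) is the choice of $R$.
In case (ii) the form $q(\phi)+\mu_p^+$ is invariant, hence so is $a$, and (c) applies.
In case (iii) we have $\scal>0$, and a solution satisfies $(\kappa+da)^+ = q(\phi)$, so that $\phi=0$ by \eqref{Weitz}.
But then $(\kappa+da)^+=0$, and \eqref{Weitz} shows that $D_a$ is injective.
This is impossible, as its index is $d_++d_-=k>0$.

Moreover $\|F\| \geq \epsilon$ on $Z$ for some $\epsilon>0$.
Otherwise, take $(p_j,\phi_j) \in Z$ with $F_{p_j}(\phi_j) \to 0$.
After passing to a subsequence, $p_j$ converges to some $(z,s)$ and $c_{p_j}(\phi_j)$ converges, and hence so does $D^z\phi_j$.
Since $D^z$ is Fredholm and $\phi_j$ is bounded, a further subsequence converges to a zero of $F$ in $Z$.

We now pass to finite dimensions.
By the compactness of $B^{n+1}$ and of the closure of the image of $c$, there is a finite-dimensional $G$-invariant subspace $W \subset \calW$, with orthogonal projection $\Pi$, such that
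\[
W + \operatorname{Im} D^z = \calW, \qquad \|(1-\Pi)c_p(\phi)\| < \epsilon
\]
for all $p=(z,s) \in K$ and $\|\phi\| \leq R$.
The spaces $(D^z)^{-1}(W)$ form a $G$-vector bundle over $B^{n+1}$.
The base is $G$-contractible, so we can identify this bundle equivariantly and isometrically with $B^{n+1} \times V$, where $V$ is the fiber over $0$.
We have $\dim_\C V_\pm - \dim_\C W_\pm = d_\pm$.
The maps
\[
f_p : V \to W \oplus H^+, \qquad f_p(\phi) = \bigl(D^z\phi + \Pi c_p(\phi),\ h_p(\phi)\bigr)
\]
differ from $F_p$ by less than $\epsilon$ when $\|\phi\| \leq R$.
Hence they too have no zero in $Z$.

Let $h$ be the harmonic part of $\omega^+$ with respect to $g$.
It is invariant, and $f_{(0,s)}(0) = sh$, so $h \neq 0$ by (ii).
By (b), $H^+ = \R h \oplus H'$ as in Lemma~\ref{BU}.
Let $f : S(V) \to Y$ be the restriction of $f_{(0,0)}$ to the sphere of radius $R$.

On $S(V_\pm)$, first move $p$ linearly from $(0,0)$ to $(0,\pm1)$, and then shrink $\phi$ to $0$.
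By (i) and (ii), this is a $G$-homotopy in $Y$ from $f$ to the constant $\pm h$.
On $S^n \times S(V)$, first move $p$ linearly from $(0,0)$ to $(z,0)$, and then shrink $\phi$ to $0$.
By (i) and (iii), this is a $G$-homotopy in $Y$ which ends at the equivariant map $z \mapsto f_{(z,0)}(0)$ from $S^n$ to $H^+ \setminus \{0\}$.
The action of $\Z/2$ on $S^n$ is free, and $H^+ \setminus \{0\} \simeq S^{2k+n-2}$ is $n$-connected because $k \geq 2$.
So this last map can be deformed equivariantly, cell by cell, to the constant $-h$.
Thus $f$ has properties (1) and (2), contradicting Lemma~\ref{BU}.
\end{proof}

\section{Vanishing and application}

In this section we construct an involution on the manifold of Theorem~\ref{main}, and check the assumptions of Proposition~\ref{obstruction} for it.

\subsection{Construction of the involution}
\label{construction}

Let $T = \C/(\Z+i\Z)$.
Let $\Sigma$ be a double cover of $\CP^1$ branched at $2k$ points, with deck transformation $j$; it has genus $k-1$.
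Let $E$ be the minimal resolution of the quotient of $T \times \Sigma$ by $(w,\zeta) \mapsto (-w,j\zeta)$.
This is a projective elliptic surface over $\CP^1$ with the section $\{w=0\}$ and $2k$ singular fibers of type $I_0^*$.
It is therefore simply connected with Euler number $12k$; it is the surface $E(k)$ of \cite{GS}.
Its holomorphic $2$-forms are $dw \wedge \lambda$, where $\lambda$ is a holomorphic $1$-form on $\Sigma$.
Hence $b^+(E)=2k-1$ and $b^-(E)=10k-1$.

The map $(w,\zeta) \mapsto (-w,\zeta)$ induces a holomorphic involution $\iota$ of $E$.
It fixes the section pointwise and acts as $-1$ on holomorphic $2$-forms.
Let $M$ be the blowup of $E$ at $r = l-10k-n+1 \geq 1$ points of the section, with the induced involution.
Give $M$ the canonical $\spc$ structure, with $S^+ = \Lambda^{0,0} \oplus \Lambda^{0,2}$ and $\tau=\iota^*$.
The equivariant index of $D$ is that of the Dolbeault complex, namely $H^{0,0}(M) + H^{0,2}(M)$.
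So $d_+=1$ and $d_-=k-1$.
Also, an invariant K\"ahler class and the real parts of the holomorphic $2$-forms span a maximal positive definite subspace of $H^2(M;\R)$, whose invariant part is a line.

Next let $\iota$ act on $S^2 \times S^2$ by a reflection in each factor.
It preserves the orientation, fixes a torus, and acts as $-1$ on $H^2$.
Its lifts to the spin structure have order $4$, and multiplying one by $i$ gives a lift $\tau$ with $\tau^2=1$.
The round product metric is invariant and PSC, so there are no harmonic spinors and $d_\pm=0$.

Form the equivariant connected sum
\[
X = M \# n(S^2 \times S^2)
\]
at points of the fixed section of $M$ and of the fixed tori.
The lifts $\tau$ match on each connecting sphere, after a change of sign on the summand $S^2 \times S^2$ if necessary.
The equivariant index is additive under connected sum, by excision~\cite{AS}.
Thus $X$ satisfies (a) and (b) of Proposition~\ref{obstruction}, for any invariant metric.

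Mandelbaum~\cite{Ma} and Moishezon~\cite{Moi} proved that the connected sum of a simply connected elliptic surface with $\CP^2$ is diffeomorphic to a connected sum of copies of $\CP^2$ and $-\CP^2$.
Since $(-\CP^2) \# (S^2 \times S^2) \cong \CP^2 \# 2(-\CP^2)$ and $r \geq 1$, we obtain
\[
X \cong E \# n\CP^2 \# (r+n)(-\CP^2) \cong (2k+n-1)\CP^2 \# l(-\CP^2).
\]

It remains to choose the metric and the perturbation.
A small disk $\Delta \subset \Sigma$ with $\Delta \cap j\Delta = \emptyset$ gives an open set $T \times \Delta \subset X$, away from the blowups and the connected sums.
Identify an annulus in $\Delta$ holomorphically with $S^1 \times [0,1] \subset \C/\Z$, and let $\zeta$ now denote the coordinate of $\C/\Z$.
Put $N = T \times S^1 \times [0,1]$.
Near $N$, write a positive spinor as a pair of functions $\phi=(\alpha,\beta)$, using the frame $1$, $\frac12 d\bar w \wedge d\bar\zeta$.
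Then
\begin{equation}
\label{parity}
(\tau\phi)(w,\zeta) = \bigl(\alpha(-w,\zeta),\ -\beta(-w,\zeta)\bigr).
\end{equation}
Choose the invariant metric and connection so that, near $N$, they are $|dw|^2+|d\zeta|^2$ and the product connection.

Choose also a closed invariant $2$-form $\omega$ on $X$ which equals the area form of $T$ near $N$.
To get one, note that a K\"ahler class of $M$ gives a class on $X$ which, after scaling, integrates to $1$ over $T$.
A representative differs from the area form on $T \times \Delta$ by an exact form.
Remove this difference near $N$ with a cutoff, and average over $\iota$.

On $N$ the K\"ahler form is $2\omega^+$, and it acts on $\Lambda^{0,0}$ and $\Lambda^{0,2}$ as $-2i$ and $2i$ respectively.
So on $N$ we have
\begin{equation}
\label{neck}
\scal=0, \quad \kappa=0, \quad \langle \omega^+,\omega \rangle = \tfrac12, \quad \langle q(\phi),\omega \rangle = |\alpha|^2-|\beta|^2.
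\end{equation}
Finally, for $L \geq 1$, replace $N$ by $N_L = T \times S^1 \times [0,L]$, extending all the data by translation.
This does not change the equivariant $\spc$ manifold $X$ up to isomorphism.
The formulas \eqref{parity} and \eqref{neck} hold on $N_L$, and the data on $X \setminus N_L$ are independent of $L$.

\subsection{Vanishing theorem and the proof of Theorem~\ref{main}}

\begin{theo}
\label{vanishing}
If $L$ is sufficiently large then, for each $s=\pm1$, the equations \eqref{SW} with $\mu=s\omega$ have no solution with $\iota^*a=a$ and $\tau\phi=s\phi$.
\end{theo}

\begin{proof}
Let $(a,\phi)$ be such a solution.
We write $C$ for constants independent of $L$ and of the solution.

We first bound the energy.
By Stokes' theorem $\int_X da \wedge da = \int_X da \wedge \omega = 0$, that is,
\[
\|d^+a\|_{L^2}^2 = \frac12\|da\|_{L^2}^2, \qquad \int_X \langle d^+a,\omega \rangle = \frac12\int_X \langle da,\omega \rangle.
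\]
The neck contributes nothing to the last integral, since $da$ integrates to zero over each torus $T \times \{\zeta\}$.
Substituting $q(\phi) = d^+a - s\omega^+$ in the term $\langle da,q(\phi) \rangle$ of \eqref{Weitz}, and using \eqref{neck}, we obtain
\[
\|\nabla_a\phi\|_{L^2}^2 + \frac12\|da\|_{L^2}^2
= \int_{X \setminus N_L} \Bigl( \frac s2\langle da,\omega \rangle - \frac{\scal}{4}|\phi|^2 - \langle \kappa,q(\phi) \rangle \Bigr).
\]
As $\sqrt2\,|\phi|^2 = |q(\phi)| \leq |da|+|\omega|$, the right side is at most $C(1+\|da\|_{L^2})$.
Hence the left side is at most $C$.
Since $S^1 \times [0,L]$ has area $L$, one of the tori $T = T \times \{\zeta\}$ in the neck satisfies
\begin{equation}
\label{slice}
\int_T \bigl( |\nabla_a\phi|^2 + |da|^2 \bigr) \leq \frac CL.
\end{equation}
From now on all norms are taken over this torus, which has area $1$.

Put $\gamma=\beta$ if $s=1$, and $\gamma=\alpha$ if $s=-1$.
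By \eqref{parity}, $\gamma$ is an odd function of $w$.
We show that it is small.
The form $a|_T$ is invariant under $w \mapsto -w$, while harmonic $1$-forms on $T$ change sign.
So its Hodge decomposition is $a|_T = d\chi + a'$, where $\chi$ is an even function and $a'$ is coexact.
The elliptic estimate on $T$ gives $\|a'\|_{L^4} \leq C\|da\|_{L^2}$.
The function $e^{i\chi}\gamma$ is odd and so has mean zero, and $d(e^{i\chi}\gamma) = e^{i\chi}(\nabla_a\gamma - ia'\gamma)$ on $T$.
The Sobolev--Poincar\'e inequality and \eqref{slice} therefore give
\[
\|\gamma\|_{L^4} \leq C\bigl( \|\nabla_a\phi\|_{L^2} + \|a'\|_{L^4}\|\gamma\|_{L^4} \bigr) \leq CL^{-1/2}\bigl(1+\|\gamma\|_{L^4}\bigr).
\]
For large $L$ it follows that $\|\gamma\|_{L^4} \leq CL^{-1/2}$.

On the other hand, pair the second equation of \eqref{SW} with $s\omega$.
By \eqref{neck}, at every point of $T$ we have
\[
|da| \geq s\langle d^+a,\omega \rangle = s\bigl(|\alpha|^2-|\beta|^2\bigr) + \tfrac12 \geq \tfrac12 - |\gamma|^2.
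\]
Integrating over $T$ gives $\frac12 \leq \|da\|_{L^2} + \|\gamma\|_{L^4}^2 \leq CL^{-1/2}$, which is false for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The space $\PSC(X)$ is non-empty, since $\CP^2$ has a PSC metric and a connected sum of PSC $4$-manifolds has one~\cite{GL}.
Suppose that $\pi_i(\PSC(X))=0$ for all $i \leq n-1$, and let $\iota$ be the involution of Subsection~\ref{construction}.
A PSC metric and its pull-back by $\iota$ give an equivariant map $S^0 \to \PSC(X)$.
For $i \leq n-1$, an equivariant map on $S^i$ extends over the upper hemisphere of $S^{i+1}$ by our assumption, and then over the lower one by equivariance.
We thus obtain an equivariant map $S^n \to \PSC(X)$.
But (a) and (b) hold by Subsection~\ref{construction}, and (c) holds for large $L$ by Theorem~\ref{vanishing}.
This contradicts Proposition~\ref{obstruction}.
\end{proof}

\begin{rem}
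\label{comparison}
The proof in \cite{Ko} constructs an invariant of $n$ commuting diffeomorphisms from parameterized moduli spaces, and computes it from three inputs: a higher-dimensional wall-crossing calculation, a gluing theorem for families, and Witten's calculation~\cite{Wi} of the invariants of K\"ahler surfaces.
The later gluing formulas of Baraglia--Konno~\cite{BK}, Baraglia~\cite{Ba} and Tomlin~\cite{To} can replace the first two inputs, but they contain the analysis on the connected sum, and they still need the third.
The proof above uses none of the three, and no transversality.
From Seiberg--Witten theory it takes only \eqref{Weitz} and the a priori bound.
The identification of $X$ by the theorem of Mandelbaum and Moishezon is the same as in \cite{Ko}, where the use of obstruction theory to produce families of PSC metrics also appears.
Our better bound on $l$ comes only from using $S^2 \times S^2$ in place of $\CP^2 \# 2(-\CP^2)$, and is not special to our method.
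\end{rem}

\begin{rem}
Konno~\cite{Ko} asks which of the groups in Theorem~\ref{main} is non-zero when $n>1$, and our argument does not decide this.
Non-vanishing in specified degrees has been proved for certain $4$-manifolds by Auckly--Ruberman~\cite{AR}, using a gluing theorem.
Kang--Park--Taniguchi~\cite{KPT} have recently shown that $\PSC(X)$ is empty or disconnected for every $\mathbb{F}_2$-homology $4$-sphere $X$; this class does not contain the manifolds considered here.
\end{rem}

\end{document}
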